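\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\ri}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\loc}{Loc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title[A transfer principle for invariant distributions]{A transfer principle for invariant distributions on $p$-adic varieties}
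\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E50 (primary); 22E35, 14E18, 03C60 (secondary)}
\keywords{Invariant distributions, Denef--Pas language, Gelfand--Kazhdan criterion, spherical varieties}

\begin{document}

\begin{abstract}
Let a linear algebraic group act on a family of varieties, and suppose that in each member only boundedly many orbits carry an equivariant measure. We prove that the space of equivariant distributions over a non-Archimedean local field of large residue characteristic is determined by residual data. Consequently the Gelfand--Kazhdan criterion for any symmetric pair, the multiplicities of Iwahori-spherical representations on any spherical variety, and density and matching theorems for orbital integrals transfer in both directions between characteristic zero and positive characteristic. The hypothesis cannot be dropped: we construct an action for which the Gelfand--Kazhdan criterion holds over every $p$-adic field with $p$ odd and fails over every local field of odd characteristic. For arbitrary actions over $\Q_p$, the criterion is undecidable.
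\end{abstract}
\maketitle

\section{Introduction}
This paper extends the definable approach to $p$-adic harmonic analysis, proposed by Hales \cite{hales}, from integrals to spaces of invariant distributions.

The transfer principles of Cluckers and Loeser \cite{CL} and of Cluckers, Gordon and Halupczok \cite{CGH,CGH2} concern functions given by formulas. To use them one first shows that the objects at hand are motivic, as was done for transfer factors and orbital integrals in \cite{CHL,GH}, and for parahoric subgroups and the canonical measure by Gordon and Roe \cite{GR}. Many basic statements of the subject come with no formula. The criterion of Gelfand and Kazhdan \cite{GK} for multiplicity one asks that \emph{every} invariant distribution be fixed by an involution. Density theorems also quantify over all invariant distributions, and a multiplicity is the dimension of a space of them.

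We prove a transfer principle for such statements (Theorem \ref{thm:main}). It holds for any linear algebraic group and any variety, possibly singular, provided that the number of orbits carrying an equivariant measure is bounded in the fibers of an invariant map. This covers all symmetric pairs, and Borel actions on all spherical varieties. We also show that there is no such principle for arbitrary actions (Theorem \ref{thm:fail}), and no algorithm either (Theorem \ref{thm:undec}).

Several particular cases of transfer were known. Aizenbud, Avni and Gourevitch \cite{AAG} used close local fields to carry multiplicity one from characteristic zero to positive characteristic for their uniform spherical pairs, and Mezer \cite{mezer} proved the distributional statements for classical groups directly. These results allow small $p$, and ours do not. The work closest to ours is that of Gordon and Hales \cite{GH}, who transferred endoscopic matching by proving that Shalika germs are motivic. They rely on the explicit basis given by nilpotent orbital integrals, and on the Barbasch--Moy test functions. In general no such basis is available, because the measure on an orbit need not extend equivariantly to its closure; see \cite{HS,GSS} for sufficient conditions. We do not compute the obstructions to extension. Instead we find a presentation of the space of coinvariants by a procedure with boundedly many steps, each of which is insensitive to the characteristic.

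Section \ref{sec:main} introduces the class of functions in which this procedure takes place, lists the fixed choices, and proves the main theorem. Section \ref{sec:app} contains the applications, and Section \ref{sec:wild} the counterexamples.

\section{Coinvariants}\label{sec:main}
By a local field $F$ we mean a non-Archimedean local field together with a uniformizer $\varpi$ and an identification of its residue field with a fixed copy of $\F_q$, where $q=q_F$. Its ring of integers is $\ri_F$, and $\loc_M$ is the class of local fields whose residue characteristic exceeds $M$. For $x\in F$ put $\rv(x)=(\ac x,\ord x)\in \F_q\times(\Z\cup\{\infty\})$, where $\ac$ is the angular component. Definable sets and motivic functions are those of the Denef--Pas language with integer coefficients \cite{CHL}. A \emph{ball of level $m$} in $F^n$ is a coset of $\varpi^m\ri_F^n$; it has volume $q^{-nm}$.

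For a locally compact totally disconnected space $X$, let $\cS(X)$ be the space of locally constant, compactly supported complex functions. A group $H$ acting on $X$ acts on $\cS(X)$ by $(hf)(x)=f(h^{-1}x)$. Given a character $\chi$ of $H$, the space of \emph{coinvariants} $\cS(X)_{H,\chi}$ is the quotient by the span of all $hf-\chi(h)f$. Its dual is the space of \emph{$\chi$-equivariant distributions}.

\subsection{Residual functions}
We need to divide by motivic functions, test whether they vanish, and make choices among their values. So we keep only the property responsible for transfer.

Let $\Xi$ and $C$ be arbitrary sets, independent of $F$. A collection of functions $\phi_F:F^n\times\Xi\to C$ is \emph{residual} if there exist $M$ and $P_1,\dots,P_s\in\Z[x_1,\dots,x_n]$ such that
\[
\phi_F(x,\xi)=\phi_{F'}(x',\xi)
\]
whenever $F,F'\in\loc_M$, $q_F=q_{F'}$, and $\rv P_j(x)=\rv P_j(x')$ for all $j$. We call $\xi$ an \emph{auxiliary variable}; neither $M$ nor the $P_j$ may depend on it. A set or a condition is residual if its indicator function is. Partially defined functions are given a dummy value outside their domain. When $n=0$, the definition says that $\phi_F(\xi)$ depends only on $q_F$ and $\xi$ for $F\in\loc_M$. This is what we mean by transfer.

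Any function of $q$ and of finitely many residual functions is residual, and residual functions may be substituted for auxiliary variables. The following lemma is a reformulation of the theorems of Pas and of Cluckers and Loeser.

\begin{lem}\label{lem:res}
\begin{enumerate}
\item Definable sets and motivic functions are residual.
\item If $\phi(x,y,\xi,\eta)$ is residual, with $y\in F^m$ and $\xi,\eta$ auxiliary, then the set of its values as $(y,\eta)$ varies is a residual function of $(x,\xi)$.
\item If $\phi(x,y,\xi)$ is residual, complex valued and integrable in $y\in F^m$, then $\int\phi(x,y,\xi)\,dy$ is residual.
\end{enumerate}
\end{lem}
\begin{proof}
By \cite{pas}, in large residue characteristic every formula is equivalent to one without quantifiers over the valued field. Such a formula involves its valued field variables only through $\rv$ of finitely many polynomials. A motivic function is built from $q$, definable $\Z$-valued functions, and cardinalities of definable families of subsets of $\F_q^k$. This gives (1), with residue field and integer variables treated as auxiliary.

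Let $P=(P_j)$ be polynomials witnessing that $\phi$ is residual. Then $\phi$ is a function of $q$, the auxiliary variables, and $\rho=\rv P(x,y)$. The condition $\exists y\ \rv P(x,y)=\rho$ is definable, hence residual in $(x,\rho)$, and (2) follows.

The volume of $\{y\in\varpi^{-l}\ri_F^m:\rv P(x,y)=\rho\}$ is a motivic function of $(x,\rho,l)$ in large residue characteristic \cite{CL}, \cite[\S2.7]{CHL}. So it is residual, and so is its limit as $l\to\infty$. The integral in (3) is the absolutely convergent sum, over $\rho$, of these limits times the corresponding nonzero values of $\phi$.
\end{proof}

We will use (2) freely. It allows us to apply quantifiers to residual conditions, to substitute definable maps, to take the least natural number with a residual property, and to form the span of a residual family of vectors in $\CC^r$. It also allows us to select one vector from a nonempty residual family, by means of a choice function on the nonempty subsets of $\CC^r$ fixed once and for all.

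\subsection{Fixed choices}\label{sub:fixed}
We fix the following data over $\Z[1/N]$, and enlarge $N$ when needed:
\begin{enumerate}
\item a locally closed subscheme $B$ of an affine space;
\item a closed subgroup scheme $H\subset\GL_{n,B}$, smooth over $B$;
\item a locally closed $H$-stable subscheme $X\subset\A^n_B$;
\item characters $\chi=\chi_{b,\xi}:H_b(F)\to\CC^\times$, for $b\in B(F)$ and $\xi\in\Xi$, which are residual as a function of $(b,h,\xi)$ and trivial on
\[
K=K_b=H_b(F)\cap\bigl(1+\varpi M_n(\ri_F)\bigr).
\]
\end{enumerate}
The action on $X$ may have a kernel, since we can add to $\A^n$ a faithful representation on which $X$ has coordinate zero. Examples of $\chi$ are algebraic homomorphisms to $\{\pm1\}$ and unramified characters, whose complex parameters are auxiliary variables.

For $x\in X_b(F)$, let $S_x\subset H_b$ be the stabilizer and $T_x=\Lie(H_b)x\subset F^n$. For $s\in S_x(F)$ put $\delta_x(s)=|\det(s|T_x)|$. We call $x$, and its $H_b(F)$-orbit, \emph{relevant} if $\chi=\delta_x$ on $S_x(F)$. This is a residual condition. When $S_x$ is smooth, it is the usual condition for the orbit to carry a nonzero equivariant measure. Our hypothesis is:
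\begin{quote}
(Fin) There exist $M$ and $r_0$ such that $X_b(F)$ contains at most $r_0$ relevant orbits, for all $F\in\loc_M$, $b\in B(F)$ and $\xi\in\Xi$.
\end{quote}

\begin{lem}\label{lem:fin}
Suppose that $H_b$ has finitely many orbits on $X_b$ for every geometric point $b$ of $B$ of characteristic zero. Then \textup{(Fin)} holds for every $\chi$.
\end{lem}
\begin{proof}
Otherwise there are $F_i\in\loc_i$ and $b_i\in B(F_i)$ such that $X_{b_i}(F_i)$ has at least $i$ orbits. A nonprincipal ultraproduct gives a field $F^*$ of characteristic zero and $b\in B(F^*)$ such that $X_b(F^*)$ has infinitely many $H_b(F^*)$-orbits. For $i\ge d$, extensions of $F_i$ of degree $d$ are tame, so their number is bounded in terms of $d$. Hence $F^*$ has finitely many extensions of each degree. Over such a field, the rational points of a homogeneous space of a linear algebraic group form finitely many orbits, by the theorem of Borel and Serre \cite[III.4.4]{serre}. This is a contradiction.
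\end{proof}

\begin{lem}\label{lem:strat}
After enlarging $N$, there are $H$-stable closed subschemes $\emptyset=X_0\subset\dots\subset X_l$, with $X_l=X_{\mathrm{red}}$, such that the stabilizer group scheme is smooth over each stratum $X_j\smallsetminus X_{j-1}$. For $F\in\loc_N$, every $H_b(F)$-orbit is closed in the $F$-points of its stratum, and the orbit maps are submersions onto the orbits.
\end{lem}
\begin{proof}
Work first over $\Q$. As $H$ is smooth, it acts on every stable closed subset $Y\subset X$ with its reduced structure. The largest open $U\subset Y$ over which the stabilizer scheme is flat is dense, by generic flatness. The pullbacks of the stabilizer scheme along the two smooth surjections $H\times_BY\to Y$ are isomorphic by conjugation, so $U$ is $H$-stable. Over $U$ the stabilizer scheme is smooth by Cartier's theorem. Now apply Noetherian induction and spread out.

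The dimension of the stabilizer is locally constant on a stratum, whereas it jumps on the boundary of a geometric orbit. So geometric orbits are closed in their stratum. The orbit maps are smooth because the stabilizers are. Therefore the $H_b(F)$-orbits are open, and hence also closed, in the $F$-points of a geometric orbit.
\end{proof}

\subsection{A presentation of the space of coinvariants}
A \emph{residual family of test functions} is a residual function $f(b,y,x)$ such that $f(b,y,\cdot)\in\cS(X_b(F))$. Here $y$ stands for any further variables, of either kind.

\begin{thm}\label{thm:main}
Assume \textup{(Fin)}. Then
\[
d_F(b,\xi)=\dim\cS(X_b(F))_{H_b(F),\chi}
\]
is at most $r_0$ and is a residual function of $(b,\xi)$.

More precisely, let $x_1,\dots,x_r$ represent the relevant orbits in $X_b(F)$. There are a subspace $R\subset\CC^r$, which is a residual function of $(b,\xi,x_1,\dots,x_r)$, and an isomorphism
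\[
\cS(X_b(F))_{H_b(F),\chi}\cong\CC^r/R
\]
under which the class of every residual family of test functions is a residual function of its parameters and of $(b,\xi,x_1,\dots,x_r)$.
\end{thm}

We treat each $r\le r_0$ separately. The tuples $(b,\xi,x_1,\dots,x_r)$ form a residual set. Everything below depends on such a tuple, which we omit from the notation.

It is convenient to work in the ambient space. Let $\Omega$ be the complement in $F^n$ of $\overline{X_b(F)}\smallsetminus X_b(F)$. It is open, definable and $H_b(F)$-stable, and $X_b(F)$ is closed in it. Restriction $\cS(\Omega)\to\cS(X_b(F))$ is surjective. For $f,f'\in\cS(\Omega)$ we write $f\equiv f'$ if their restrictions have the same class in the coinvariants.

The compact group $K$ acts on $F^n$ by isometries. Put $Af=\int_K kf\,dk$, with $K$ of volume $1$. Then $Af\equiv f$, since $\chi$ is trivial on $K$. If $D$ is a small enough ball around $y$, then $Af(y)$ is the mean of $f$ over $KD$. So $A$ preserves residual families, by Lemma \ref{lem:res}.

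Put $Z_{2j}=X_{j,b}(F)$, and let $Z_{2j-1}$ be the union of $Z_{2j-2}$ and the relevant orbits in $Z_{2j}$. By Lemma \ref{lem:strat},
\[
\emptyset=Z_0\subset Z_1\subset\dots\subset Z_{2l}=X_b(F)
\]
are closed invariant subsets of $\Omega$, and they are residual. If $x_i\in Z_j\smallsetminus Z_{j-1}$, then $Z_j\smallsetminus Z_{j-1}$ is a finite union of relatively closed orbits, so $Kx_i$ is open in it. Let $D_i$ be the ball around $x_i$ of least nonnegative level such that
\[
D_i\subset\Omega\smallsetminus Z_{j-1},\qquad D_i\cap Z_j\subset Kx_i.
\]
Let $e_i$ be the indicator function of $KD_i$. Its restriction to $Z_j$ is the indicator function of $Kx_i$. For $u\in\CC^r$ write $u\cdot e=\sum u_ie_i$.

A \emph{$j$-certificate} for a ball $D\subset\Omega\smallsetminus Z_{j-1}$ is a triple $(h,c,u)\in H_b(F)\times\CC\times\CC^r$ such that $c\ne\chi(h)$ and the function
\[
w=A1_{hD}-c\,A1_D-u\cdot e
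\]
vanishes on $Z_j$. This is a residual condition, with $c$ and $u$ auxiliary. It implies
\begin{equation}\label{eq:cert}
(\chi(h)-c)\,1_D\equiv w+u\cdot e.
\end{equation}

\begin{lem}\label{lem:cert}
Every $z\in\Omega\smallsetminus Z_{j-1}$ has a neighborhood in which all balls have $j$-certificates.
\end{lem}
\begin{proof}
If $z\notin Z_j$, then $(1,0,0)$ is a certificate for every ball near $z$. So let $z\in W=Z_j\smallsetminus Z_{j-1}$.

Suppose $j$ is odd. Then $hz=x_i$ for some $h$ and $i$. For $D\subset h^{-1}D_i$, the restriction of $A1_{hD}$ to $Z_j$ is $K$-invariant and supported on $Kx_i$. It is therefore a multiple of the restriction of $e_i$, and we get a certificate with $c=0$.

Suppose $j$ is even. Then $z$ is not relevant, so there is $s\in S_z(F)$ with $c:=\delta_z(s)\ne\chi(s)$. The stabilizer scheme is smooth over the stratum, so $s$ extends to a continuous section $y\mapsto s_y\in S_y(F)$ near $z$ in $W$. The spaces $T_y$ have locally constant dimension and vary continuously. Thus $z$ has a neighborhood $V\subset\Omega\smallsetminus Z_{j-1}$ such that
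\[
ss_y^{-1}\in K,\qquad\delta_y(s_y)=c\qquad\text{for all }y\in V\cap W.
\]
Let $D\subset V$ be a ball, let $O$ be a $K$-orbit in $W$, and let $\mu$ be the invariant probability measure on the compact manifold $O$. For $y\in D\cap W$ we have $sy=(ss_y^{-1})y\in Ky$. Hence $s$ maps $D\cap O$ onto $sD\cap O$. Its Jacobian at $y$ with respect to $\mu$ is $c$: indeed $ss_y^{-1}$ preserves $\mu$, while $s_y$ fixes $y$ and acts on the tangent space $T_y$ with modulus $c$. So $\mu(sD\cap O)=c\,\mu(D\cap O)$, which says that $A1_{sD}=c\,A1_D$ on $O$. Both functions vanish on $Z_{j-1}$, so $(s,c,0)$ is a certificate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By descending induction on $j$ we construct a residual function $v_j(D)\in\CC^r$ of balls $D\subset\Omega\smallsetminus Z_j$, that is, of a center and a level, such that
\[
1_D\equiv v_j(D)\cdot e.
\]
For $j=2l$ take $v_j=0$.

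Suppose $v_j$ is given. For $f\in\cS(\Omega)$ vanishing on $Z_j$, let $m\ge0$ be least such that $f$, extended by zero to $F^n$, is constant on all balls of level $m$. Put
\begin{equation}\label{eq:ext}
v_j(f)=\sum_D f(D)\,v_j(D),
\end{equation}
the sum being over the balls of level $m$ in the support of $f$. Then $f\equiv v_j(f)\cdot e$. The sum is $q^{nm}$ times an integral over the center of $D$. So by Lemma \ref{lem:res} it is residual when $f$ varies in a residual family.

Now let $D\subset\Omega\smallsetminus Z_{j-1}$ have a $j$-certificate. As $(h,c,u)$ runs over all its certificates, the vectors
\[
(\chi(h)-c)^{-1}\bigl(v_j(w)+u\bigr)
\]
form a nonempty subset of $\CC^r$, which is a residual function of $D$. Let $v'(D)$ be its element selected by our choice function. By \eqref{eq:cert}, $1_D\equiv v'(D)\cdot e$. For an arbitrary ball $D\subset\Omega\smallsetminus Z_{j-1}$, Lemma \ref{lem:cert} and compactness show that all its sub-balls of some level have certificates. Define $v_{j-1}(D)$ as the sum of $v'$ over the sub-balls of the least such level. This is again residual, and the induction is complete.

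Put $v=v_0$. Since $f\equiv v(f)\cdot e$ for all $f\in\cS(\Omega)$, the map $u\mapsto u\cdot e$ from $\CC^r$ to the coinvariants is surjective. Let $R$ be the span of the following vectors, where $D$ runs over balls in $\Omega$:
\begin{enumerate}
\item $v(D)-\sum_{D'}v(D')$, with $D'$ running over the $q^n$ maximal proper sub-balls of $D$;
\item $v(D)$, for $D$ disjoint from $X_b(F)$;
\item $v(1_{hD})-\chi(h)v(D)$, for $h\in H_b(F)$;
\item $v(e_i)-\epsilon_i$, where $\epsilon_1,\dots,\epsilon_r$ is the standard basis.
\end{enumerate}
By Lemma \ref{lem:res}, $R$ is residual. Each generator maps to zero in the coinvariants. Conversely, by (1) the class of \eqref{eq:ext} modulo $R$ does not change when $m$ is increased, so $v$ induces a linear map $\cS(\Omega)\to\CC^r/R$. By (2) and (3) it factors through the coinvariants. By (4) it is left inverse to the surjection $u\mapsto u\cdot e$ from $\CC^r/R$. Both maps are therefore isomorphisms.

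Thus $d_F=r-\dim R$ is residual. It does not depend on the $x_i$, so it is residual in $(b,\xi)$ by Lemma \ref{lem:res}(2). Finally, given a residual family $f$ on $X_b(F)$, take the least $m\ge0$ such that every ball of level $m$ meeting its support lies in $\Omega$ and meets $X_b(F)$ in a set on which $f$ is constant. Extending $f$ by these constants gives a residual family in $\cS(\Omega)$, to which we apply $v$.
\end{proof}

\begin{rem}
We do not claim that $v$ is motivic in the sense of \cite{CL}, and we give no explicit bound on the residue characteristic. Characters built from an additive character of $F$, such as Whittaker characters, are not covered.
\end{rem}

\section{Applications}\label{sec:app}
In the applications $H$, $\chi$ and $X$ are given over a parameter scheme $Z$, as in \S\ref{sub:fixed}, together with an $H$-invariant $Z$-morphism $\pi:X\to B=\A^k_Z$. We regard $X$ as a $B$-scheme through the graph of $\pi$, and (Fin) refers to the fibers of $\pi$. As in \cite{GR}, the parameter $z\in Z(F)$ serves to select a form of the group, which may be ramified. For instance $Z=\Gm$ parameterizes the algebras $F[\sqrt z]$.

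We pass from the fibers to the total space by Bernstein's localization principle \cite[\S1.4]{bern}, in the following form.

\begin{lem}\label{lem:loc}
Let $\pi:X\to B$ be a continuous map of locally compact totally disconnected spaces, and let a group with a character act on $X$, preserving the fibers. If the restriction of $f\in\cS(X)$ to $\pi^{-1}(b)$ has class zero, then $f\,1_{\pi^{-1}(U)}$ has class zero for every sufficiently small compact open $U\ni b$. In particular, $f$ has class zero if and only if all its restrictions to fibers do.
\end{lem}
\begin{proof}
Subtract from $f$ a sum of functions $hf'-\chi(h)f'$ so that it vanishes on $\pi^{-1}(b)$. The image of its support is then compact and misses $b$. Multiplication by $1_{\pi^{-1}(U)}$ commutes with the group, which gives the first assertion. For the second, cover the image of the support of $f$ by finitely many disjoint sets $U$.
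\end{proof}

\subsection{The Gelfand--Kazhdan criterion}
\begin{cor}\label{cor:van}
Assume \textup{(Fin)}. The condition that $X_z(F)$ carries no nonzero $\chi$-equivariant distribution is residual in $(z,\xi)$.
\end{cor}
\begin{proof}
By Lemma \ref{lem:loc} it says that $d_F(b,\xi)=0$ for all $b$ over $z$. Apply Theorem \ref{thm:main} and Lemma \ref{lem:res}(2).
\end{proof}

Let $G\subset\GL_{m,Z}$ be a closed reductive subgroup scheme with an involution $\theta$, where $N$ is even. Put $L=G^\theta$ and $\sigma(g)=\theta(g)^{-1}$. Following \cite{AG}, we call $(G_z,L_z)$ a \emph{Gelfand--Kazhdan pair} over $F$ if every $L_z(F)$-bi-invariant distribution on $G_z(F)$ is fixed by $\sigma$. By \cite{GK,AG}, this implies
\[
\dim\Hom_{L_z(F)}(\rho,\CC)\cdot\dim\Hom_{L_z(F)}(\tilde\rho,\CC)\le1
\]
for every irreducible smooth representation $\rho$ of $G_z(F)$, with contragredient $\tilde\rho$.

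\begin{thm}\label{thm:GK}
For every family of symmetric pairs as above, being a Gelfand--Kazhdan pair is a residual condition on $z$. In particular there exists $M$ such that, for $F\in\loc_M$, whether it holds for all $z\in Z(F)$ depends only on the residue field of $F$.
\end{thm}
\begin{proof}
Let $H=(L\times L)\rtimes\langle\sigma\rangle$ act on $X=G$, and let $\chi$ be the sign character with kernel $L\times L$. The embedding $g\mapsto(g,\sigma(g))$ makes the action linear. The pair is Gelfand--Kazhdan exactly when there is no nonzero $\chi$-equivariant distribution.

Let $\pi(g)$ be the characteristic polynomial of $g\sigma(g)$, which is $H$-invariant. Over an algebraically closed field of characteristic zero, only finitely many conjugacy classes of $G_z$ have a given characteristic polynomial. Each of them meets $\{g\sigma(g)\}\cong G_z/L_z$ in finitely many $L_z$-orbits \cite{rich}. So (Fin) holds by Lemma \ref{lem:fin}, and Corollary \ref{cor:van} applies.
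\end{proof}

\subsection{Multiplicities on spherical varieties}
Let $G$ be a split reductive group over $\Z[1/N]$, with Borel subgroup $P$ and Weyl group $W$. Let $L\subset G$ be a smooth closed subgroup scheme which is spherical, meaning that $P\times L$ has finitely many orbits on $G$ over $\overline\Q$. Let $I\subset G(F)$ be the standard Iwahori subgroup. Its Hecke algebra $\mathcal H_q$ depends only on $q$. By \cite{borel}, taking $I$-fixed vectors is an equivalence from representations generated by such vectors to $\mathcal H_q$-modules. We write $\rho_F(V)$ for the irreducible representation attached to a simple module $V$.

\begin{thm}
There exists $M$, depending only on $(G,L)$, such that for all $F,F'\in\loc_M$ with $q_F=q_{F'}=q$ and every simple $\mathcal H_q$-module $V$,
\[
\dim\Hom_{L(F)}(\rho_F(V),\CC)=\dim\Hom_{L(F')}(\rho_{F'}(V),\CC).
\]
\end{thm}
\begin{proof}
Let $H=P\times L$ act on $X=G$ by left and right translation, with $B$ a point. Take $\chi(p,h)=\nu(p)$, where the unramified character $\nu$ is an auxiliary variable. Lemma \ref{lem:fin} gives (Fin).

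The spaces $J_\nu=\cS(G(F))_{P(F),\nu}$ are the unramified principal series. The classes of $1_{wI}$, $w\in W$, form a basis of $J_\nu^I$, in which the action of $\mathcal H_q$ depends only on $q$ and $\nu$. Every simple module is a quotient of some $J_\nu^I$; see \cite{borel,cass}. So $V=J_\nu^I/U$ for a character $\nu$ and a subspace $U\subset\CC^W$ which can be chosen independently of $F$. Then $\rho_F(V)$ is the quotient of $J_\nu$ by the subrepresentation generated by $U$.

It follows that the $L(F)$-coinvariants of $\rho_F(V)$ are the quotient of $\cS(G(F))_{H(F),\chi}$ by the span of the classes of
\[
\sum_{w\in W}u_w1_{wIg},\qquad u\in U,\ g\in G(F).
\]
This is a residual family of test functions, with $U$ and $u$ auxiliary. By Theorem \ref{thm:main} and Lemma \ref{lem:res}(2), the dimension of the quotient is a residual function of the auxiliary variables $(\nu,U)$ alone.
\end{proof}

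\subsection{Density and matching of orbital integrals}
We return to $\pi:X\to B$ over $Z$, and omit $\xi$. Let $Y$ be a residual set with a definable map $y\mapsto b(y)$ to $B$. A \emph{family of orbital integrals} consists of a $\chi$-equivariant distribution $O_y$ on $X_{b(y)}(F)$ for each $y\in Y$, such that $O_y(1_D)$ is a residual function of $y$ and of the balls $D$ that meet this fiber in a compact set. Transfer factors may be included in $O_y$.

The family is \emph{dense} over $z$ if every $f\in\cS(X_z(F))$ killed by all $O_y$ over $z$ is killed by all $\chi$-equivariant distributions. Let $(X',H',\chi',O')$ be a second set of data with the same $Z$, $B$ and $Y$. We say that \emph{matching holds} over $z$ if for every $f\in\cS(X_z(F))$ there is $f'\in\cS(X'_z(F))$ with $O_y(f)=O'_y(f')$ for all $y$ over $z$. The reduction of matching to germs below follows \cite{GH}.

\begin{thm}\label{thm:match}
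If \textup{(Fin)} holds for the actions involved, then density and matching are residual conditions on $z$.
\end{thm}
\begin{proof}
Call a ball in $F^k\times F^n$ admissible if it meets $X_z(F)$ in a compact set, and similarly for $X'$. The indicator functions of these balls span $\cS(X_z(F))$. By the germ of $f$ at $b$ we mean the function $y\mapsto O_y(f)$, considered for $b(y)$ near $b$ and over $z$. By Lemma \ref{lem:loc} the space of germs at $b$ is a quotient of the coinvariants of the fiber. In particular its dimension is at most $d_F(b)\le r_0$.

Density is equivalent to this dimension being $d_F(b)$ for every $b$ over $z$. Indeed, if equality holds and all $O_y(f)$ vanish, then $f$ has class zero on every fiber, and Lemma \ref{lem:loc} applies. Conversely, if $f$ has germ zero at $b$, then $f\,1_{\pi^{-1}(U)}$ is killed by all $O_y$ for small $U\ni b$, and density implies that its class on the fiber is zero. So density says that for each $b$ there are $d_F(b)$ admissible balls with linearly independent germs. This is residual by Theorem \ref{thm:main} and Lemma \ref{lem:res}.

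Matching is equivalent to the assertion that at each $b$ every germ for $X$ is a germ for $X'$. To see that this suffices, cover $\pi(\operatorname{supp}f)$ by finitely many disjoint compact open sets $U$ over which $f$ has a match $f'_U$, and take $f'=\sum f'_U1_{\pi'^{-1}(U)}$. Let $r_0'$ be the bound in (Fin) for $X'$. The assertion says that for each $b$, the germ of each admissible ball for $X$ is a linear combination of the germs of at most $r_0'$ admissible balls for $X'$. This too is residual.
\end{proof}

\begin{example}
Let $Z=\Gm^2$ with coordinates $(\delta,\gamma)$, and put $E=F[\sqrt\delta]$, with quadratic character $\eta$. Let $\GL_m(E)$ act on $X=M_m(E)$ by $x\mapsto hx\bar h^{-1}$. Let $\GL_m\times\GL_m$ act on $X'=M_m\times M_m$ by
\[
(x_1,x_2)\mapsto(h_1x_1h_2^{-1},h_2x_2h_1^{-1}),
\]
with character $\eta(\det h_1h_2)$. The invariant maps are the characteristic polynomials of $\gamma x\bar x$ and $x_1x_2$. Both actions are isotropy representations of symmetric spaces, so Lemma \ref{lem:fin} applies. For a separable polynomial $y$ with $y(0)\ne0$, let $O_y(f)$ and $O'_y(f')$ be the fiber integrals of $f$ and $\eta(\det x_1)f'$. They are limits of normalized integrals over preimages of balls around $y$, hence residual. Up to normalization, these are the orbital integrals of the infinitesimal Guo--Jacquet comparison. C.~Zhang \cite{zhang} proved matching when $F$ has characteristic zero and $E$ is a field. By Theorem \ref{thm:match}, it also holds for quadratic extensions of local fields of sufficiently large positive characteristic.
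\end{example}

\section{Actions with infinitely many relevant orbits}\label{sec:wild}
Without (Fin), the obstructions to extension can impose invariance under an arbitrary finitely generated group of automorphisms. Our building block is the classical fact that the odd invariant measure on a coordinate cross does not extend across the origin; see for instance \cite{HS}.

\subsection{Encoding a discrete group}
\begin{prop}\label{prop:enc}
Let $\Lambda\subset\Q$ be a subring containing $1/2$. Let $Y\subset\A^m_\Lambda$ be a closed subscheme, stable under a linear involution $\tau$, and let $\gamma_1,\dots,\gamma_k$ be automorphisms of $Y$ commuting with $\tau$. One can construct over $\Lambda$ an open subscheme $X$ of an affine space, a smooth affine group scheme $H$ acting on it, and a homomorphism $\varepsilon:H\to\{\pm1\}$, with the following property. For every local field $F$ over $\Lambda$, the space of $\varepsilon$-equivariant distributions on $X(F)$ is isomorphic to the space of distributions $\mu$ on $Y(F)$ such that
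\begin{equation}\label{eq:mu}
\tau_*\mu=-\mu,\qquad\gamma_{i*}\mu=\mu\quad(1\le i\le k).
\end{equation}
\end{prop}
\begin{proof}
We first construct a singular example. The group $O_2=\Gm\rtimes\Z/2$ acts on $C=\{uv=0\}\subset\A^2$ by $(u,v)\mapsto(tu,t^{-1}v)$ and by the swap of coordinates. It is simply transitive on $C^\circ=C\smallsetminus\{0\}$. The distribution
\[
\nu(f)=\int_{F^\times}\bigl(f(u,0)-f(0,u)\bigr)\,d^\times u
\]
on $C(F)$ is odd under the swap. If $\ri_F^\times$ has volume $1$, then
\begin{equation}\label{eq:cross}
\nu(tf)=\nu(f)-2\ord(t)f(0).
\end{equation}

Put $\gamma_0=1$. Let $U\subset C^{k+1}$ consist of the tuples $c=(c_0,\dots,c_k)$ with at most one $c_i$ equal to zero. It is covered by the open sets $U_i=\{c_j\ne0\text{ for }j\ne i\}$. Write $\hat c=\bigotimes_jc_j$ and $\hat c_i=\bigotimes_{j\ne i}c_j$, and define two maps from $Y\times U$ to the product of $U$ with an affine space:
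\[
\iota(y,c)=\bigl(c,(\hat c_i\otimes y)_i,0\bigr),\qquad
\iota'(y,c)=\bigl(c,(\hat c_i\otimes\gamma_iy)_i,\hat c\bigr).
\]
They are closed immersions, since $\hat c_i$ vanishes nowhere on $U_i$. Let $X_1$ be the union of their images. The images are disjoint over $(C^\circ)^{k+1}$, and over $\{c_i=0\}$ they are glued by $\iota'(y,c)=\iota(\gamma_iy,c)$. The group $H_1=O_2^{k+1}\times\langle\tau\rangle$ acts linearly on the ambient space, and $\iota,\iota'$ are equivariant. Let $\varepsilon$ be the product of the sign characters of its factors.

An $\varepsilon$-equivariant distribution on the part of $X_1(F)$ over $(C^\circ)^{k+1}$ has the form
\begin{equation}\label{eq:T}
\iota_*(\mu\otimes\nu^{\otimes(k+1)})+\iota'_*(\mu'\otimes\nu^{\otimes(k+1)})
\end{equation}
for unique $\tau$-odd distributions $\mu,\mu'$ on $Y(F)$. The same formula defines an extension over $U_i$ that is odd under the $i$th swap. It is the only such extension, because this swap fixes the locus $c_i=0$ pointwise. The extension is equivariant for all factors of $H_1$ except possibly the $i$th copy of $\Gm$. By \eqref{eq:cross}, it is invariant under that copy if and only if $\mu+\gamma_{i*}\mu'=0$. Distributions form a sheaf, so \eqref{eq:T} extends equivariantly to $X_1(F)$, and then uniquely, if and only if this holds for all $i$. The condition for $i=0$ is $\mu'=-\mu$, and the others become \eqref{eq:mu}.

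It remains to remove the singularities. The scheme $X_1$ is closed in the $H_1$-stable open subset $V$ of the ambient space where at most one $c_i$ vanishes. Let $W$ be the module of polynomials of degree at most $d$ vanishing on $X_1$, with $d$ so large that they cut out $X_1$ in $V$. Let $H=W\rtimes(H_1\times\Gm)$ act on $X=V\times\A^1$, where $\phi\in W$ sends $(x,w)$ to $(x,w+\phi(x))$ and $\Gm$ scales $w$. Extend $\varepsilon$ trivially. Where $\phi(x)\ne0$, an equivariant distribution is invariant under translations of $w/\phi(x)$, so it is a Haar measure in this variable. As it is also invariant under scaling, it is zero there. Hence it is supported on $X_1(F)\times F$, where $W$ acts trivially. The $F^\times$-invariant distributions on $F$ are the multiples of the point mass $\delta_0$. So $T\mapsto T\otimes\delta_0$ identifies the equivariant distributions on $X_1(F)$ with those on $X(F)$.
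\end{proof}

The absence of $\varepsilon$-equivariant distributions is a statement of Gelfand--Kazhdan type. It says that every distribution invariant under the index two subgroup $\ker\varepsilon$ is invariant under $H(F)$.

\subsection{Failure of transfer}
\begin{thm}\label{thm:fail}
There exists $(X,H,\varepsilon)$ over $\Z[1/2]$, as in Proposition \ref{prop:enc}, with the following property. For a local field $F$ of odd residue characteristic, $X(F)$ carries a nonzero $\varepsilon$-equivariant distribution if and only if $F$ has positive characteristic.
\end{thm}
\begin{proof}
Write $u^+(a)$ and $u^-(a)$ for the upper and lower unipotent matrices in $\SL_2$. Let $Y=\Gm\times\SL_2\times\SL_2$ with coordinates $(t,g_1,g_2)$, and let $\tau$ change the sign of $g_1$. We use five automorphisms: left multiplication of $g_1$ by $u^+(1)$ and by $u^-(t)$, left multiplication of $g_2$ by $u^+(1)$ and by $u^-(t^{-1})$, and the change of sign of both $g_1$ and $g_2$.

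Let $\Delta_t\subset\SL_2(F)$ be the closed subgroup generated by $u^+(1)$ and $u^-(t)$. By Lemma \ref{lem:loc}, \eqref{eq:mu} has a nonzero solution if and only if, for some $t\in F^\times$, there is a nonzero left $\Delta_t\times\Delta_{1/t}$-invariant distribution on $\SL_2(F)^2$ which is odd in each variable. This happens exactly when neither $\Delta_t$ nor $\Delta_{1/t}$ contains $-1$. Indeed, if a closed subgroup does not contain $-1$, then its left Haar measure minus the translate of that measure by $-1$ is nonzero, invariant and odd.

Let $F$ have characteristic $p$, and take $|t|>1$. The group $\Delta_{1/t}$ is pro-$p$. The group $\Delta_t$ lies in the discrete group $\SL_2(\F_p[t])$, and its image modulo the ideal $(t)$ is unipotent. So neither contains $-1$.

Let $F$ have characteristic zero. It suffices to show that $-1\in\Delta_t$ whenever $|t|\ge1$. If $|t|=1$, the reduction of $\Delta_t$ contains $-1$ by Dickson's theorem on groups generated by two transvections \cite[Theorem 2.8.4]{gor}. If $g\in\Delta_t$ is a lift, then $g^{p^n}\to-1$.

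If $|t|>1$, put $E=\Q_p(t)$. Then $\Delta_t$ is a closed subgroup of $\SL_2(E)$, hence a Lie subgroup over $\Q_p$. In the standard basis $e,h,f$, its Lie algebra contains $e$, $tf$ and their bracket $th$. Repeated brackets with $th$ give $Ee$ and $Ef$, so $\Delta_t$ is open in $\SL_2(E)$. It contains $u^+(1)u^-(t)$, whose trace $2+t$ is not integral. This element is diagonalizable over $E$ with eigenvalues that are not units. Conjugating small unipotent elements by its powers, we find that $\Delta_t$ contains two opposite root groups. Hence $\Delta_t=\SL_2(E)$.
\end{proof}

Since arbitrarily ramified $p$-adic fields are allowed here, close local fields cannot give a general transfer principle either.

\subsection{Undecidability}
\begin{thm}\label{thm:undec}
Fix a prime $p$. There is no algorithm which, given $(X,H,\varepsilon)$ over $\Q$ as in Proposition \ref{prop:enc}, decides whether $X(\Q_p)$ carries a nonzero $\varepsilon$-equivariant distribution.
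\end{thm}
\begin{proof}
We use the fiber product construction of Mihailova \cite{mih}. Fix a finitely presented group $G_0$ with unsolvable word problem. For a word $w$, let $w'=[w,a]\in G_0*\langle a\rangle$. This element is trivial if $w=1$ in $G_0$, and has infinite order otherwise. Form $G_w$ by adjoining to $G_0*\langle a\rangle$ two generators $s,z$, with the relations that $z$ is central, $z^2=1$, and $sw's^{-1}=w'z$. If $w=1$, then $z=1$ in $G_w$. Otherwise $G_w$ is an HNN extension of $(G_0*\langle a\rangle)\times\Z/2$, so $z\ne1$.

The generators of $G_w$ do not depend on $w$. Realize the free group on them as a discrete subgroup of $\SL_2(\Q_p)$ with rational entries, for instance as a Schottky group. Let $Y=\SL_2\times\SL_2\times\{\pm1\}$ and $\tau=(1,1,-1)$. Let $\Gamma\subset Y(\Q)$ be generated by the elements $(x,x,1)$ for each generator $x$, the elements $(1,\rho,1)$ for each relator $\rho$ of $G_w$, and $(1,z,-1)$. Apply Proposition \ref{prop:enc}, whose construction is effective, to the left translations by these elements.

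If $z=1$ in $G_w$, then $z$ is a product of conjugates of relators and their inverses, so $(1,z,1)\in\Gamma$. Then $\tau\in\Gamma$, and \eqref{eq:mu} forces $\mu=0$. Suppose $z\ne1$. Every $(g,g',\pm1)\in\Gamma$ satisfies $g'=g$ or $g'=gz$ in $G_w$, according to the sign, so $\tau\notin\Gamma$. As $\Gamma$ is discrete, $\sum_{\gamma\in\Gamma}(\delta_\gamma-\delta_{\tau\gamma})$ is a nonzero solution of \eqref{eq:mu}. An algorithm as in the statement would therefore solve the word problem in $G_0$.
\end{proof}

The varieties in the last two theorems are not affine, and the groups are not reductive. We leave open whether transfer holds without (Fin) for reductive groups acting on smooth affine varieties.

\end{document}
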